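\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Almost Everywhere Monodromy]
{Almost Everywhere Monodromy and Global Invertibility in
Carnot--Carath\'eodory and Loewner Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A local homeomorphism along which every path lifts is a covering. We
prove that it suffices to lift almost every path, in the sense of
conformal modulus, at the price of a polar set. This holds in every
Ahlfors regular Loewner space whose annuli are linearly simply
connected, and the condition on annuli is necessary for the
quantitative form of the result. Zorich's global homeomorphism theorem
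and the Martio--Rickman--V\"ais\"al\"a injectivity radius theorem follow
for such spaces, with no smooth or manifold structure. In a Carnot group
the conformal exponent can be lowered to any $p$ above the exponent of
the Dehn function. This bound is sharp for Euclidean spaces, Heisenberg
groups and free nilpotent groups. In particular, an equidimensional
immersion into a simply connected Riemannian manifold is injective as
soon as the induced metric is $p$-parabolic for some $p>2$.
\end{abstract}

\maketitle

\section{Immersions and Lifting of Paths}

An {\em immersion} is a local homeomorphism $f:X\to Y$. Throughout the
paper $Y$ is a connected, locally compact length space and $X$ is
separable and metrizable.

The {\em projection} of a path $\alpha$ in $X$ is $\gamma=f\circ\alpha$,
and $\alpha$ is a {\em lift} of $\gamma$. We say that a path in $Y$
{\em lifts} if it has a lift, on the whole parameter interval, from
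every point lying over its initial point.

If every path lifts, then $f$ is a covering. This monodromy principle
underlies Hadamard's global inverse function theorem.

The {\em global homeomorphism theorem} (GHT) of Zorich \cite{Zo1} lies
deeper. It says that a quasiconformal immersion $\R^n\to\R^n$ is
bijective if $n\ge3$. Martio, Rickman and V\"ais\"al\"a \cite{MRV} found
its local form, a uniform radius of injectivity. Gromov and Zorich
extended the GHT to conformally parabolic Riemannian manifolds (see
\cite[6.30]{Gr1}, \cite{Zo3}, and \cite{HP} for finite distortion).

The sub-Riemannian GHT was conjectured in \cite{Zo2}. Zorich later
obtained the contact case \cite{Zo4}, and his note \cite{Zo5} treats the
admissible growth of the dilatation in a global injectivity theorem for
parabolic sub-Riemannian manifolds. We therefore claim no priority for
the smooth case of Theorem \ref{ght} below, although our proof does not
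use these papers.

The classical proofs lift rays and spherical caps and estimate moduli on
spheres. None of these tools exists in a general metric space. We show
instead that the GHT is a case of a monodromy principle for {\em almost
every} path, and we find the geometry on which that principle depends.
The results are Theorems \ref{main}--\ref{radius} in Sections 7 and 8;
their sharpness is discussed in Section 9. To our knowledge Theorem
\ref{main}(b) is new already for $\R^n$, and Theorem \ref{radius}
already for the Heisenberg group.

We shall use three elementary facts.

First, two {\em sections} (continuous right inverses of $f$) over a
connected set coincide if they agree at one point. Lifts are unique in
the same sense.

Second, a lift that cannot be continued to the end of the path
eventually leaves every compact subset of $X$.

Third, lifts are stable. Say that $E\subset X$ {\em contains a
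$\tau$-tube} about $\alpha:[0,1]\to X$ if for each $t$ there is a
section $\sigma_t:B(\gamma(t),\tau)\to E$ with
$\sigma_t(\gamma(t))=\alpha(t)$. Every path has a tube inside some
compact set. If $d(\gamma(t),\gamma'(t))<\tau/2$ for all $t$, then
\begin{equation}\label{tube}
\alpha'(t):=\sigma_t(\gamma'(t))
\end{equation}
is a lift of $\gamma'$ lying in $E$. Indeed, balls are connected, so for
$t'$ near $t$ the sections $\sigma_{t'}$ and $\sigma_t$ agree on
$B(\gamma(t),3\tau/4)$. If $\gamma$ and $\gamma'$ are loops, then
$\alpha'$ is closed if and only if $\sigma_0=\sigma_1$, that is, if and
only if $\alpha$ is closed.

\section{Regular Balls and the Filling Exponent}

Fix $m>1$ and let $\mu$ be Hausdorff $m$-measure. It is assumed locally
finite. We write $u_B$ for the mean value of $u$ on $B$.

A ball $B(y_0,R)$ with compact closure is {\em regular}, with {\em data}
$m$, $q\in[1,m)$ and $C\ge2$, if the following conditions hold whenever
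$d(y,y_0)+Cr\le R$. Here $B=B(y,r)$ and $CB=B(y,Cr)$.

\begin{itemize}
\item[(R1)] $C^{-1}r^m\le\mu(B)\le Cr^m$.
\item[(R2)] $(|u-u_B|)_B\le Cr\,\big((g^q)_{CB}\big)^{1/q}$ for every
bounded continuous function $u$ on $CB$ and every upper gradient $g$ of
$u$.
\item[(R3)] For $0\le r'<r$, every loop in $B\setminus B(y,r')$ is
contractible in $CB\setminus B(y,r'/C)$.
\end{itemize}

By H\"older's inequality (R2) persists when $q$ is increased. The case
$r'=0$ of (R3) concerns whole balls.

The space $Y$ is {\em locally regular} if each point is the centre of a
regular ball; $q$ and $C$ may depend on the point. It is {\em uniformly
regular} if all its balls are regular with the same data.

Conditions (R1) and (R2) are the usual setting of quasiconformal
analysis. At all scales they hold in every unbounded proper length space
that is Ahlfors $m$-regular and Loewner \cite{HK}; the improvement from
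$q=m$ to $q<m$ is due to Keith and Zhong \cite{KZ}. Condition (R3) takes
the place of the hypothesis $n\ge3$.

{\em Every equiregular sub-Riemannian manifold of topological dimension
$n\ge3$ is locally regular}, $m$ being its Hausdorff dimension. Indeed,
by the ball--box theorem \cite{NSW,Gr2} there are charts $\Phi_y$
centred at $y$ for which $d(y,\Phi_y(t))$ is comparable to
$\|t\|=\max|t_i|^{1/w_i}$, locally uniformly in $y$. This gives (R1). It
also gives (R3), since the sets $\{c_1\le\|t\|<c_2\}$ are simply
connected for $n\ge3$. Condition (R2) with $q=1$ is Jerison's inequality
\cite{Jer}, \cite[Section 11]{HaK}.

By translations and dilations, a Carnot group of dimension $n\ge3$ is
uniformly regular. A regular space need not be a manifold: the cone over
$\mathbb{CP}^2$ is an example.

Let now $G$ be a Carnot group with its Carnot--Carath\'eodory metric. A
{\em filling of mesh $\ell$} of a rectifiable loop $c$ consists of a
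finite cell decomposition of the disc and a map of its $1$-skeleton to
$G$. The map must equal $c$ on the boundary circle and send the boundary
of each $2$-cell to a loop of length at most $\ell$.

The {\em filling exponent} $\delta(G)$ is the infimum of the numbers
$\delta$ such that, for all large $L$, every loop of length at most $L$
has a filling of mesh $1$ with at most $L^\delta$ cells. If $G$ has a
lattice, this is the exponent of its Dehn function \cite{Bri}. It equals
$2$ for $\R^n$, $n\ge2$, and for the Heisenberg groups of dimension at
least five \cite{All}.

For a group of step $s$ one has the familiar bound $\delta(G)\le s+1$.
Indeed, the dilations satisfy
$d(t\cdot x,t'\cdot x)\le C'd(e,x)|t-t'|^{1/s}$ for $t,t'\in[0,1]$. So a
loop of length $L$ through $e$ is filled by $O(L^s)$ dilated copies of
itself, each cut into $O(L)$ arcs. In particular $\delta(G)<m$ whenever
$n\ge3$.

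\section{Modulus and Conformal Type}

The {\em $p$-modulus} $\Mod_p\Gamma$ of a family of paths is the infimum
of $\int\rho^p\,d\mu$ over the {\em admissible} functions, that is,
Borel functions $\rho\ge0$ with $\int_\gamma\rho\ge1$ for all locally
rectifiable $\gamma\in\Gamma$. A property holds for {\em $p$-almost
every} path if it fails only on a family of $p$-modulus zero.

A closed set is {\em $p$-polar} if $p$-almost every nonconstant path
misses it.

A space is {\em $p$-parabolic} if the paths that eventually leave every
compact set form a family of $p$-modulus zero. For $p=m$ it is {\em
conformally parabolic}. A sub-Riemannian manifold whose compact sets
have zero conformal capacity, as in \cite{Zo2}, has this property: the
gradient of a test function is admissible for the paths going from the
compact set to infinity.

Let $X$ also be a metric space with locally finite Hausdorff
$m$-measure. An immersion is {\em $K$-quasiconformal} if every point has
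a neighbourhood on which it is a homeomorphism changing $m$-moduli by a
factor between $1/K$ and $K$. (For the equivalence with bounded linear
dilatation see \cite[Theorem 9.8]{HKST} and \cite{GL}.)

Such an immersion satisfies Poletsky's inequality
\begin{equation}\label{pol}
\Mod_m f\Gamma\le K\Mod_m\Gamma
\end{equation}
for all families $\Gamma$ in $X$. Indeed, by \cite[Theorem 1.1]{Wil}
each local inverse $\sigma$ has an $m$-weak upper gradient $g_\sigma$
with $g_\sigma^m\le KJ_\sigma$, where $J_\sigma$ is the volume
derivative. Split $X$ into countably many Borel sets $X_i$, each in the
image of a local inverse $\sigma_i$. If $\varphi$ is admissible for
$\Gamma$, then
$\rho=\sup_i\chi_{f(X_i)}(\varphi\circ\sigma_i)g_{\sigma_i}$ is
admissible for almost all of $f\Gamma$, and
$\int\rho^m\le K\int\varphi^m$.

We turn to the way in which small modulus will be used. Let
$E\subset X$, let $D\subset Y$ be compact, and let $\rho\ge0$ be a Borel
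function on $D$. Put
$$
h(x):=\inf\int_{f\circ\alpha}\rho ,
$$
where $\alpha$ runs over the paths from $E$ to $x$ whose projections are
rectifiable and lie in $D$. We say that $\rho$ {\em confines $E$ over
$D$} if $\{h<1\}$ is relatively compact in $X$. This has two immediate
consequences.

\begin{itemize}
\item[(C1)] If $c$ is a rectifiable path in $D$ starting at $f(x)$ and
$h(x)+\int_c\rho<1$, then $c$ has a lift from $x$, and
$h\le h(x)+\int_c\rho$ along this lift.
\item[(C2)] There is $\tau_0>0$ such that every loop of diameter less
than $\tau_0$ has a closed lift from each point of $\{h<1\}$ over its
base point.
\end{itemize}

\begin{lemma}\label{confine}
Suppose that $p$-almost every path in $D$ lifts. Then there is a lower
semicontinuous $\rho_0\in L^p(D)$ such that every rectifiable path in
$D$ with $\int_\gamma\rho_0<\infty$ lifts. Moreover $t\rho_0$ confines
$E$ over $D$ for every compact $E$ and every $t>0$.
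\end{lemma}

\begin{proof}
Fuglede's characterization of null families \cite{Fug} and the
Vitali--Carath\'eodory theorem give $\rho_0$. We may assume
$\rho_0\ge1$.

Let $\alpha_j$ be paths starting in $E$ whose projections $\gamma_j$ lie
in $D$ and have $t\int_{\gamma_j}\rho_0<1$. The lengths of the
$\gamma_j$ are bounded. After reparametrization and passage to a
subsequence, $\gamma_j\to\gamma$ uniformly and $\alpha_j(0)\to x$. By
lower semicontinuity $\int_\gamma\rho_0<\infty$, so $\gamma$ has a lift
$\alpha$ from $x$. For large $j$ the path $\alpha_j$ is given by
\eqref{tube}. Hence $\alpha_j(1)\to\alpha(1)$.
\end{proof}

\section{Connecting Lemma}

The following is a pointwise form of the telescoping estimate of
Heinonen and Koskela \cite{HK}. Put $a=1/(100C)$.

\begin{lemma}\label{connect}
Let $B(v,Cr)$ be a regular ball, $q\le p\le m$, $m-p<\beta\le m$, and
$d(v,v')\le ar$. Suppose that $g\ge0$ is lower semicontinuous,
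$\kappa>0$, and
$$
\int_{B(w,t)}g^p\,d\mu\le\kappa\, r^{m-p}(t/r)^\beta
\qquad(w=v,v';\ 0<t\le r).
$$
Then $v$ and $v'$ are joined in $B(v,r/10)$ by a rectifiable path with
$\int_\gamma g\le C_1\kappa^{1/p}$. Here $C_1$ depends only on the data,
$p$ and $\beta$.
\end{lemma}

\begin{proof}
Rescale so that $r=1$. By (R1), adding the constant $\kappa^{1/p}$ to
$g$ changes the hypothesis for $t\le1/50$ only by a bounded factor. So
we may take bounded continuous functions $g_i\uparrow g$ with
$g_i\ge\kappa^{1/p}$.

Let $u_i(z)$ be the infimum of $\int_\gamma g_i$ over the paths from $v$
to $z$ in $B(v,1/20)$. This function is bounded and locally Lipschitz,
and $g_i$ is an upper gradient of it.

Compare the means of $u_i$ along the chains of balls $B(v,2^{1-l}a)$ and
$B(v',2^{-l}a)$, $l\ge0$. The first ball of the second chain lies in the
first ball of the first. By (R1) and (R2), two consecutive means at
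radius $t$ differ by at most $C'\kappa^{1/p}t^{(\beta+p-m)/p}$. The
exponent is positive, so summation gives $u_i(v')\le C_1\kappa^{1/p}$.

Almost minimizing paths for $u_i(v')$ have bounded length. A subsequence
converges uniformly to a path $\gamma$ in the closure of $B(v,1/20)$. By
lower semicontinuity and monotonicity,
$\int_\gamma g_i\le C_1\kappa^{1/p}$ for every $i$. Let $i\to\infty$.
\end{proof}

\section{Monodromy Lemma}

This section contains the main estimate.

\begin{lemma}\label{mono}
For all data $m,q,C$ and every $\tau\in(0,1)$ there is $\eps>0$ with the
following property. Let $B(y_0,R)$ be a regular ball with closure $D$,
and let $r=R/(100C^3)$. Let $f:X\to Y$ be an immersion and $\alpha$ a
path whose projection is a loop in $B(y_0,r/2)$. Suppose that $E$
contains a $\tau r$-tube about $\alpha$ and is confined over $D$ by a
function $\rho$ with $\int_D\rho^m\,d\mu<\eps$. Then $\alpha$ is closed.
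\end{lemma}

The proof is an induction from small scales to large ones. The allowed
energy of a ball is halved at each step down, so a good ball contains at
most one cluster of bad balls of the next size. By (R3) one cluster does
not obstruct the contraction of loops. (A similar hierarchy of sparse
defects occurs in G\'acs's work on cellular automata \cite{Gac}.)

\begin{proof}
Rescale so that $r=1$. We may assume that $q>m-1$. Since enlarging
$\rho$ preserves confinement, we may also assume that $\rho$ is lower
semicontinuous. Let $\nu$ be the measure $\rho^m\mu$ on $D$.

Put $A=5C^2$ and $\Lambda=2AC+1$. Fix $\kappa<1/C$ with
$C_1\kappa^{1/q}\le1/2$, where $C_1$ is the constant of Lemma
\ref{connect} for $p=q$, $\beta=1$. Constants $C_2$ and
$L\ge\Lambda+2A+2$, and after them $\eps_0$, will be chosen depending
only on the data. For $k\ge0$ set
$$
r_k=L^{-k},\quad \omega_k=ar_k/20,\quad \eps_k=2^{-k}\eps_0,\quad
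\eta_k=C_2\eps_k^{1/m},
$$
$$
Z_k=\{z:\nu(B(z,Ar_k))>\eps_k\},
$$
$$
S_k=\{y:\dist(y,Z_j)>\Lambda r_j\text{ for all }j>k\}.
$$
Thus $S_k\subset S_{k+1}$. All balls used below have centre in
$B(y_0,4A)$ and radius at most $A$, so (R1)--(R3) apply to them.

\smallskip
{\em Step 1. Hubs and links.}
Let $\chi_j$ be the indicator of the open
$(\Lambda+2)r_j$-neighbourhood of $Z_j$, and put
$$
g_k=\rho/\eta_k+\sum_{j>k}\chi_j/r_j .
$$
This function is lower semicontinuous. Call $v\in B(y_0,3A)$ a {\em
$k$-hub} if
$$
\int_{B(v,t)}g_k^q\,d\mu\le\kappa\, r_k^{m-q-1}t\qquad(0<t\le r_k).
$$
We prove two properties of hubs.

\begin{itemize}
\item[(H1)] Two $k$-hubs $v,v'$ with $d(v,v')\le20\omega_k$ are joined
by a rectifiable path in $S_k\cap B(v,r_k/10)$ with
$\int\rho\le\eta_k$. We call such a path, or its reverse, a {\em
$k$-link}.
\item[(H2)] If $y\in B(y_0,2A)\setminus Z_k$, then every path in
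$B(y,2r_k)$ of diameter at least $\omega_k$ contains a $k$-hub.
\end{itemize}

For (H1), Lemma \ref{connect} gives a path with $\int g_k\le1/2$. It
remains to see that the path lies in $S_k$. Let $j>k$. If
$\dist(v,Z_j)\le(\Lambda+1)r_j$, then $\chi_j=1$ on $B(v,r_j)$. The
integral of $g_k^q$ over this ball is then at least
$C^{-1}r_j^{m-q}\ge C^{-1}r_k^{m-q-1}r_j$, which is impossible for a
hub. So a path from $v$ that comes within $\Lambda r_j$ of $Z_j$ has
length at least $r_j$ in $\{\chi_j=1\}$, and then $\int g_k\ge1$.

For (H2), let $j>k$ and consider the points of $Z_j$ in $B(y,4r_k)$. The
balls of radius $Ar_j$ about them lie in $B(y,Ar_k)$, which has
$\nu$-measure at most $\eps_k$. So a $2Ar_j$-separated set of such
points has at most $2^{j-k}$ elements. Therefore
$\{\chi_j=1\}\cap B(y,3r_k)$ is covered by $2^{j-k}$ balls of radius
$(\Lambda+2A+2)r_j$. Using also H\"older's inequality for $\rho$, we get
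$$
\|g_k\|_{L^q(B(y,3r_k))}\le
C_3\Big(C_2^{-1}+\sum_{i\ge1}(2L^{q-m})^{i/q}\Big)r_k^{(m-q)/q},
$$
where $C_3$ depends only on the data. As $q<m$, we can fix $C_2$ and $L$
so large that
$$
\int_{B(y,3r_k)}g_k^q\,d\mu<\frac{a\kappa}{200}\,r_k^{m-q}.
$$
A path in $B(y,2r_k)$ without hubs is covered by balls $B(v_i,5t_i)$,
where the balls $B(v_i,t_i)\subset B(y,3r_k)$ are disjoint and violate
the hub inequality. Its diameter is at most $10\sum t_i<\omega_k$. This
proves (H2).

By (R1) no ball of radius $1$ centred in $B(y_0,2A)$ exhausts $Y$. Apply
(H2) to a path from $y$ stopped on reaching distance $\omega_k$. We see
that every $y$ as in (H2) is within $\omega_k$ of a $k$-hub.

\smallskip
{\em Step 2. The inductive statement.}
Let $\theta_k=\frac12(1-2^{-k/m})$. We shall prove the following for all
$k\ge0$.

\begin{quote}
{\bf Claim}$(k)$. Let $y\notin Z_k$ and $d(y,y_0)\le2A(1-2^{-k})$. If a
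path lies in $\{h\le\theta_k\}$ and projects to a loop in
$S_k\cap B(y,r_k)$, then it is closed.
\end{quote}

For large $k$ this is (C2). Assume Claim$(k+1)$. In Steps 2--4 let
$\alpha$ denote a path as in Claim$(k)$ and $\gamma$ its projection.
Write $\omega=\omega_{k+1}$ and $\eta=\eta_{k+1}$; hubs and links are
those of level $k+1$. Put
$$
\Omega=B(y,(A-1)r_k)\setminus Z_{k+1}.
$$
Then $\gamma\subset\Omega$. Both (H2) and Claim$(k+1)$ apply at every
point of $\Omega$.

Let $T$ be the open $r_{k+1}$-neighbourhood of $\gamma$. {\em Every loop
in $T$ is contractible in $\Omega$.} Indeed, $T\subset B(y,2r_k)$. If
$Z_{k+1}$ misses $B(y,2Cr_k)$, we contract the loop in this ball by
(R3).

Otherwise take $z\in Z_{k+1}\cap B(y,2Cr_k)$. Every point $z'$ of
$Z_{k+1}\cap B(y,(A-1)r_k)$ satisfies $d(z,z')<2Ar_{k+1}$. For if not,
$B(y,Ar_k)$ would contain two disjoint balls of $\nu$-measure greater
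than $\eps_k/2$. Since $\gamma\subset S_k$,
$$
T\subset B(z,(2C+2)r_k)\setminus B(z,2ACr_{k+1}).
$$
By (R3) the loop is contractible in
$B(z,C(2C+2)r_k)\setminus B(z,2Ar_{k+1})$. This set lies in $\Omega$
because $2C^2+4C\le A-1$.

\smallskip
{\em Step 3. A finite complex.}
If $\gamma$ has diameter less than $\omega$, then Claim$(k+1)$ applies
to $\alpha$ directly. Otherwise cut $\gamma$ into consecutive arcs
$\gamma_1,\dots,\gamma_\ell$ of diameters between $\omega$ and
$2\omega$. By (H2) each $\gamma_i$ contains a hub $w_i=\gamma(t_i)$.

Let $V$ be a maximal $\omega$-separated subset of $\Omega$. By (R1) it
has at most $N$ points, where $N$ depends only on the data (recall that
$L$ is already fixed). Let $\mathcal K$ be the simplicial complex whose
simplices are the subsets of $V$ of diameter at most $8\omega$.

Choose $b_i\in V$ with $d(b_i,w_i)<\omega$. Then
$d(b_i,b_{i+1})<6\omega$, indices being taken cyclically. Let
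$\mathcal K_0\subset\mathcal K$ be the connected graph with vertices
$b_i$ and edges $b_ib_{i+1}$.

{\em Every closed edge path of $\mathcal K_0$ is contractible in
$\mathcal K$.} To see this, replace each edge $bb'$ by a path in $Y$ of
length less than $7\omega$. The resulting loop lies in $T$, so it bounds
a disc in $\Omega$. Triangulate the disc, keeping the given vertices, so
that each triangle has image of diameter less than $\omega$. Send each
vertex to a point of $V$ at distance less than $\omega$ from its image.
This defines a simplicial map of the disc to $\mathcal K$. The boundary
arc corresponding to $bb'$ goes to an edge path from $b$ to $b'$ with
all vertices within $8\omega$ of $b$. Such a path is homotopic in
$\mathcal K$ to the edge $bb'$.

An {\em elementary move} on an edge path replaces $bb''$ by $bb'b''$, or
conversely, where $b,b',b''$ lie in one simplex; immediate repetitions
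of a vertex are ignored. Up to isomorphism there are only finitely many
pairs consisting of a complex with at most $N$ vertices and a closed
edge path with at most $2N$ edges. Hence there is $N^*\ge2N$, depending
only on $N$, with the following property. If such a path is
contractible, then elementary moves reduce it to its base point through
paths with at most $N^*$ edges.

We now fix $\eps_0$ so small that
\begin{equation}\label{budget}
(N^*+4)\eta_{k+1}\le\theta_{k+1}-\theta_k .
\end{equation}
Both sides are constant multiples of $2^{-k/m}$, so one choice serves
for all $k$.

\smallskip
{\em Step 4. Lifting the complex.}
For each $b\in V$ choose a hub $v(b)$ within $\omega$ of $b$. For each
edge $bb'$ of $\mathcal K$ choose a link joining $v(b)$ to $v(b')$,
using the reverse link for $b'b$ and the constant path for $bb$. Edge
paths of $\mathcal K$ are thus realized as paths in $S_{k+1}$.

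Choose also a link from $w_i$ to $v(b_i)$. Let $x_i$ be the end of its
lift from $\alpha(t_i)$. By (C1) this lift exists and
$h(x_i)\le\theta_k+\eta$. By (C1) and \eqref{budget}, every edge path
from $b_i$ with at most $N^*+3$ edges has a lift from $x_i$ lying in
$\{h\le\theta_{k+1}\}$.

Three kinds of small loops occur below. Each is made of links and arcs
of $\gamma$, and the arcs and the ends of the links are within
$10\omega$ of one point $b\in V$. So each lies in
$S_{k+1}\cap B(b,r_{k+1})$, and Claim$(k+1)$ applies to it.

The first kind is the boundary of a triangle of $\mathcal K$. It shows
that an elementary move between edge paths from $b_1$ with at most $N^*$
edges does not change the end of the lift from $x_1$. By Step 3, every
closed edge path of $\mathcal K_0$ at $b_1$ with at most $2N$ edges
therefore has a closed lift from $x_1$.

Lift a spanning tree of $\mathcal K_0$ from $x_1$, and let $\sigma(b)$
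be the point so obtained over $v(b)$. Every other edge closes up with
the tree to a path of at most $2N$ edges. Hence {\em every} edge $bb'$
of $\mathcal K_0$ has a lift going from $\sigma(b)$ to $\sigma(b')$.

The second kind is the quadrilateral with corners $v(b_i)$, $w_i$,
$w_{i+1}$, $v(b_{i+1})$, where $i<\ell$ and the side from $w_i$ to
$w_{i+1}$ is $\gamma|_{[t_i,t_{i+1}]}$. It shows that the edge
$b_ib_{i+1}$ has a lift going from $x_i$ to $x_{i+1}$. By induction
$x_i=\sigma(b_i)$ for all $i$. In particular the edge $b_1b_\ell$ has a
lift going from $x_1$ to $x_\ell$.

Finally consider the path
$$
\alpha(0)\to\alpha(t_1)\to x_1\to x_\ell\to\alpha(t_\ell)\to\alpha(1),
$$
made of two arcs of $\alpha$ and three lifted links. It lies in
$\{h\le\theta_{k+1}\}$, and its projection is a small loop of the third
kind. So it is closed, and $\alpha(0)=\alpha(1)$. This proves
Claim$(k)$.

\smallskip
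{\em Step 5. Conclusion.}
Return to the path $\alpha$ of the lemma and its projection $\gamma$.
Choose $j$ with $r_j<\tau/2$ and put $\eps=\eps_j$. Then $Z_i$ is empty
for $i\le j$, so $S_j=S_0$.

Cut $\gamma$ into arcs of diameter less than $\omega_j$. Choose a
$j$-hub within $\omega_j$ of each division point, the same for the first
and the last, and join consecutive hubs by $j$-links. We obtain a loop
$\gamma'$ in $S_0\cap B(y_0,1)$ with $d(\gamma(t),\gamma'(t))<\tau/2$.
Its lift \eqref{tube} lies in $E$, so $h=0$ along it. By Claim$(0)$ this
lift is closed. Hence $\alpha$ is closed.
\end{proof}

\section{Random Fillings in Carnot Groups}

In a group one can move a whole filling by a translation, and this gives
a better exponent. We combine such averaging with repeated subdivision
of loops, a device used by Wenger and Young \cite{WY} to construct
H\"older discs.

\begin{lemma}\label{carnot}
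Let $G$ be a Carnot group, $p>\max(1,\delta(G))$, and $f:X\to G$ an
immersion. Suppose that $p$-almost every path in the closed ball $D$ of
centre $y_0$ and radius $R$ lifts. Then there is $r>0$ such that every
path in $X$ projecting to a loop in $B(y_0,r)$ is closed.
\end{lemma}

\begin{proof}
By the definition of $\delta(G)$ and by dilation, there are $L\ge2$ and
an integer $N<L^p$ with the following property. Every loop of length at
most $\ell$ has a filling of mesh $\ell/L$ with at most $N$ cells. Put
$r=R/(10N)$.

Let $\alpha$ project to a loop $\gamma$ in $B(y_0,r)$, and let a compact
set $E$ contain a $\tau$-tube about $\alpha$, with $\tau<r$. Choose a
piecewise geodesic loop $\gamma'$ within $\tau/4$ of $\gamma$, with
pieces of length at most $r$. Joining its vertices to $y_0$ by geodesics
gives a filling of mesh $5r$, with $N_0$ cells, say.

Let $\mathcal C_{-1}=\{\gamma'\}$, and let $\mathcal C_0$ consist of the
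boundary loops of these cells. Fill each loop of $\mathcal C_k$, $k\ge0$,
with mesh $5rL^{-k-1}$ and at most $N$ cells, and let $\mathcal C_{k+1}$
consist of the boundary loops of the new cells. Thus $\mathcal C_k$ has
at most $N_0N^k$ loops, each of length at most $5rL^{-k}$. The skeleta
are connected, so all these loops lie in $B(y_0,7Nr)$.

Take $\rho_0$ from Lemma \ref{confine}, extended by zero outside $D$.
For $\xi\in G$ and $k\ge0$ put
$$
I_k(\xi)=\max_{c\in\mathcal C_k}\int_{\xi c}\rho_0 .
$$
Left translations preserve arc length, and Haar measure is right
invariant. By Minkowski's inequality the function
$\xi\mapsto\int_{\xi c}\rho_0$ therefore has $L^p$-norm at most
$\|\rho_0\|_p$ times the length of $c$. Hence
$$
\|I_k\|_p\le5r\,N_0^{1/p}(N/L^p)^{k/p}\|\rho_0\|_p ,
$$
and $\sum_kI_k(\xi)<\infty$ for almost every $\xi$.

Fix such a $\xi$ so close to the identity that all the translated loops
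lie in $D$ and $\xi\gamma'$ is within $\tau/2$ of $\gamma$. Put
$\rho=t\rho_0$, $\theta_{-1}=0$ and
$\theta_k=t\max(N,N_0)\sum_{i=0}^kI_i(\xi)$. Choose $t>0$ so small that
$\theta_k<1/2$ for all $k$. The function $\rho$ confines $E$ over $D$.

We claim that for $c\in\mathcal C_k$ the loop $\xi c$, with any base
point, has a closed lift from every point of $\{h\le\theta_k\}$ over
that base point. For large $k$ this is (C2). Assume it for $k+1$.

The translated skeleton of the filling of $c$ has total $\rho$-length at
most $\theta_{k+1}-\theta_k$. Make the base point a vertex and lift a
spanning tree of the skeleton from the given point. By (C1) the lifted
tree lies in $\{h\le\theta_{k+1}\}$.

The remaining edges form a spanning tree of the dual plane graph.
Working from its leaves towards the outer face, we can list them so that
each one bounds a cell together with tree edges and earlier edges. By
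the claim for $k+1$, the boundary of this cell has a closed lift from
any of its lifted vertices. So the lift extends over the edges one after
another, and hence over the whole skeleton. In particular $\xi c$ has a
closed lift.

For $k=-1$ the claim says that the lift \eqref{tube} of $\xi\gamma'$ is
closed. Hence $\alpha$ is closed.
\end{proof}

\section{Almost Everywhere Monodromy and the Global Homeomorphism
Theorem}

We can now state the main result. Covering spaces of $Y$ carry the
lifted length metric.

\begin{theorem}\label{main}
Assume one of the following.
\begin{itemize}
\item[(a)] $Y$ is locally regular and $p=m$.
\item[(b)] $Y$ is locally bi-Lipschitz equivalent to a Carnot group $G$
of topological dimension at least three and Hausdorff dimension $m$, and
$\delta(G)<p\le m$.
\end{itemize}
For an immersion $f:X\to Y$ of a connected space $X$ the following are
equivalent.
\begin{itemize}
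\item[(i)] $p$-almost every path in $Y$ lifts.
\item[(ii)] There are a connected covering $\pi:\widehat X\to Y$ and a
closed $p$-polar set $P\subset\widehat X$ such that $f$ is, up to a
homeomorphism of its domain, the restriction of $\pi$ to
$\widehat X\setminus P$.
\end{itemize}
In this case $P$ has Hausdorff dimension at most $m-p$. In particular,
if $Y$ is simply connected, then {\rm(i)} implies that $f$ is an
embedding.
\end{theorem}

\begin{proof}
Assume (ii). A path that does not lift to $X$ has a nonconstant lift to
$\widehat X$ meeting $P$. The space $\widehat X$ is covered by countably
many open sets on which $\pi$ is an isometry. So (i) follows from the
countable subadditivity of modulus.

Assume (i). We first work near a point $y_0$. In case (b) we do so in a
chart, with the metric of $G$; null families and Hausdorff dimension are
bi-Lipschitz invariants. Take a regular ball about $y_0$ with closure
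$D$, and take $\rho_0$ from Lemma \ref{confine}.

There is a smaller ball $B$ about $y_0$ such that every path projecting
to a loop in $B$ is closed. In case (b) this is Lemma \ref{carnot}. In
case (a) it is Lemma \ref{mono}, applied with a compact set containing a
tube about the given path and with $\rho=t\rho_0$, $t$ small.

Hence $f$ is injective on every component $U$ of $f^{-1}(B)$. Put
$P_U=B\setminus f(U)$. A rectifiable path in $B$ of finite
$\rho_0$-length that starts in $f(U)$ lifts to $U$, so it misses $P_U$.

Fix $\beta\in(m-p,m]$. Let $Q$ be the set of $v\in B$ with
$$
\limsup_{t\to0}t^{-\beta}\int_{B(v,t)}\rho_0^p\,d\mu<\infty .
$$
By the $5r$-covering lemma $B\setminus Q$ has zero Hausdorff
$\beta$-measure. In particular $Q$ is dense. Let $O\subset B$ be a
domain. By Lemma \ref{connect}, applied along a chain of close points of
$Q$, any two points of $Q\cap O$ are joined in $O$ by a rectifiable path
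of finite $\rho_0$-length.

Taking $O=B$ we get $Q\subset f(U)$. So $P_U$ has measure zero and,
since $\beta$ is arbitrary, dimension at most $m-p$. For any $O$ the
joining paths miss $P_U$, so $O\setminus P_U$ is nonempty and connected.

A nonconstant rectifiable path in $B$ that meets $P_U$ either has
infinite $\rho_0$-length or lies in the null set $P_U$. Thus $P_U$ is
$p$-polar in $B$.

It remains to glue; the result is the completion of Fox \cite{Fox}. For
every domain $O\subset B$ we have shown that inclusion gives a bijection
from the components of $f^{-1}(O)$ to those of $f^{-1}(B)$. Take one
copy of $B$ for each component $U$, for all the balls $B$, and identify
them over the overlaps by these bijections. We obtain a covering
$\pi:\widehat X\to Y$.

Send $x\in U$ to the point $f(x)$ of the copy indexed by $U$. This is an
open embedding of $X$, and its complement meets that copy in $P_U$. The
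image is dense, so $\widehat X$ is connected. Countably many copies
cover $\widehat X$, so the complement is $p$-polar and has dimension at
most $m-p$.
\end{proof}

\begin{theorem}\label{ght}
Let $X$ be a connected, conformally parabolic metric space with locally
finite Hausdorff $m$-measure. Let $Y$ be locally regular and simply
connected. Then every quasiconformal immersion $f:X\to Y$ is an
embedding, and the omitted set is $m$-polar and of Hausdorff dimension
zero. If $X$ has one end and $Y$ is not compact, then $f$ is onto.
\end{theorem}

\begin{proof}
A path that does not lift begins with the projection of a path that
eventually leaves every compact subset of $X$. By parabolicity and
\eqref{pol}, such paths form a family of $m$-modulus zero. Apply Theorem
\ref{main}(a).

Suppose that $Y$ is not compact and that the omitted set $P$ is
nonempty. As $P$ has dimension zero, some small sphere about a point of
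$P$ misses $P$. This compact sphere splits $f(X)$ into two open parts,
neither of them relatively compact in $f(X)$. So $X$ has at least two
ends.
\end{proof}

By Section 2 the theorem applies to all equiregular sub-Riemannian
manifolds of dimension $n\ge3$, which is the conjecture of \cite{Zo2}.
In particular, a quasiconformal immersion of a Carnot group of dimension
$n\ge3$ into itself is bijective. The Star lemma proposed in \cite{Zo2}
is not needed.

Case (b) of Theorem \ref{main} gives more, even in the classical
setting.

\begin{corollary}\label{riem}
Let $f:M\to N$ be a local diffeomorphism of connected $n$-manifolds,
$n\ge3$, where $N$ is Riemannian and simply connected. If $M$ is
$p$-parabolic in the induced metric for some $p\in(2,n]$, then $f$ is an
embedding.

The same holds for contact sub-Riemannian manifolds, with
$p\in(2,n+1]$ if $n\ge5$ and $p\in(3,4]$ if $n=3$.
\end{corollary}

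\begin{proof}
The map $f$ is a local isometry, so \eqref{pol} holds with $K=1$ for
every exponent, by the same proof. Hence $p$-almost every path lifts.
The manifold $N$ is locally bi-Lipschitz equivalent to $\R^n$ or, by
Darboux's theorem, to a Heisenberg group. Apply Theorem \ref{main}(b)
and the bounds for $\delta(G)$ from Section 2.
\end{proof}

In the Riemannian case $p=n$ is the theorem of Gromov and Zorich. The
statement fails for $p=2$, as the double cover of
$S^n\setminus S^{n-2}$ shows. Thus the condition $n>2$ in the GHT is an
instance of the condition $p>2$, which does not depend on the dimension.

\section{Radius of Injectivity}

We recall three standard properties of proper length spaces that satisfy
(R1) and (R2) at all scales. The constants depend only on the data.

\begin{itemize}
\item[(F1)] For $r\ge2r'$, the paths crossing the ring
$B(y,r)\setminus B(y,r')$ have $m$-modulus at most
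$C_4(\ln r/r')^{1-m}$ \cite{HK}.
\item[(F2)] If two disjoint continua have diameters at least $d/4$ and
distance at most $d$, then the paths joining them have $m$-modulus at
least $c_4>0$. This is the Loewner property \cite{HK}.
\item[(F3)] Two points at the same distance $t$ from $y$ are joined by a
path in $\{t/\lambda\le d(\cdot,y)\le\lambda t\}$, for a fixed
$\lambda\ge2$ \cite{Kor}.
\end{itemize}

\begin{theorem}\label{radius}
Let $X$ and $Y$ be uniformly regular length spaces with the same $m$,
for instance Carnot groups of dimension at least three. There is
$\psi>0$, depending only on the data and $K$, such that every
$K$-quasiconformal immersion $f:B(x_0,r)\to Y$ of a ball of $X$ is
injective on $B(x_0,\psi r)$.
\end{theorem}

\begin{proof}
We begin with a distortion estimate. Suppose that $f$ is injective on
$B(x,1)$, and put $b=1/(2\lambda)$. By (F3) the sphere of radius $b$
about $x$ lies in a continuum
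$T\subset B(x,1)\setminus B(x,b/\lambda)$. The set
$$
F=f(T)\cup\big(Y\setminus f(B(x,b))\big)
$$
is closed, connected and unbounded, and it misses $f(B(x,b/\lambda))$.
Put $d_x=\dist(f(x),F)$. There is a section over $B(f(x),d_x)$ through
$x$ with values in $B(x,1)$. We claim that
\begin{equation}\label{schwarz}
f(B(x,c))\subset B(f(x),d_x/4)
\end{equation}
for some $c>0$ depending only on the data and $K$.

If \eqref{schwarz} fails, then $f(B(x,c))$ contains a path from $f(x)$
of diameter at least $d_x/4$. By (F2) the paths joining it to $F$ have
modulus at least $c_4$. Each of them begins with the image of a path
crossing $B(x,b/\lambda)\setminus B(x,c)$. For small $c$ this
contradicts (F1) and \eqref{pol}.

Next we choose a point in the manner of Zalcman's rescaling lemma. Let
$r=1$, let $R\ge8$ be a constant to be fixed below, and put
$\psi=1/(10R)$. Let $\iota(x)$ be the largest $t\le1-d(x,x_0)$ such that
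$f$ is injective on $B(x,t)$. This function is positive and
$1$-Lipschitz. Suppose that $\iota(x_0)<\psi$.

Start at $x=x_0$. Whenever $B(x,R\iota(x))$ contains a point where
$\iota<\iota(x)/2$, move to that point. The total displacement is less
than $1/5$, so the process stops, at a point $x$. Rescale $X$ so that
$\iota(x)=2$. Then $f$ is defined on $B(x,2R)$ and injective on every
unit ball centred there, but it is not injective on $B(x,3)$.

Hence there is a path $\alpha$ in $B(x,3)$, of length less than $6$,
which is not closed but projects to a loop $\gamma$. Let $E$ be the
closed ball of radius $4$ about $x$. For $x'$ on $\alpha$ let
$\varrho(x')\ge d_{x'}$ be the supremum of the radii of the balls about
$f(x')$ that carry a section into $E$ through $x'$. It is finite, since
otherwise $\alpha$ would be closed.

If $x''$ is on $\alpha$ and $d(x',x'')<c$, then by \eqref{schwarz}
$$
d(f(x'),f(x''))<\varrho(x')/4,\qquad \varrho(x'')\ge\tfrac34\varrho(x').
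$$
Put $J=\lceil6/c\rceil$ and let $\varrho^*$ be the supremum of $\varrho$
on $\alpha$. It follows that $\varrho\ge(3/4)^J\varrho^*$ on $\alpha$,
and that $\gamma\subset B(\gamma(0),J\varrho^*/2)$. So $E$ contains a
$\tau J\varrho^*$-tube about $\alpha$, where $\tau=(3/4)^J/(2J)$ depends
only on the data and $K$.

Let $\Gamma$ be the family of paths from $E$ to the sphere of radius $R$
about $x$. Every function admissible for $f\Gamma$ confines $E$, and
$$
\Mod_m f\Gamma\le KC_4(\ln R/4)^{1-m}.
$$
Fix $R$ so large that this is less than the number $\eps$ given by Lemma
\ref{mono} for this $\tau$. Then $\alpha$ is closed, a contradiction.
\end{proof}

\section{Concluding Remarks}

We finish by showing that the hypotheses of Theorem \ref{main} are the
natural ones. Consider first the exponent in case (b).

\begin{proposition}\label{sharp}
Suppose that the Lie algebra of $G$ has a graded subalgebra
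$\mathfrak h$ of codimension two, with quotient in degrees $i$ and $j$.
Then for $1\le p\le i+j$ there is a non-injective immersion of a
connected space into $G$ along which $p$-almost every path lifts.
\end{proposition}

\begin{proof}
The subgroup $P=\exp\mathfrak h$ has homogeneous dimension $m-i-j$. So
within any bounded set its $t$-neighbourhood has measure $O(t^{i+j})$.
Put $u=\dist(\cdot,P)$. The function $1/(u\ln(1/u))$ on $\{u<1/2\}$,
infinite on $P$, is therefore locally in $L^{i+j}$. It has infinite
integral on every nonconstant rectifiable path meeting $P$. Thus $P$ is
$p$-polar. In exponential coordinates $P$ is a linear subspace of
codimension two, so $G\setminus P$ has a connected double cover.
\end{proof}

One can always take $i=j=1$. So the bound $p>\delta(G)$ is sharp
whenever $\delta(G)=2$.

Suppose next that $G$ has step $s$ and that its algebra has a graded
homomorphism onto the filiform algebra with basis $W,Y_1,\dots,Y_s$ and
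brackets $[W,Y_l]=Y_{l+1}$. The preimage of the span of
$Y_1,\dots,Y_{s-1}$ gives $i+j=s+1\ge\delta(G)$. So the bound is sharp
here too. This covers the three-dimensional Heisenberg group, the Engel
group and all free nilpotent groups.

In case (a) condition (R3) cannot be omitted. The cone
$\R^4/\{\pm1\}$ is simply connected and satisfies (R1) and (R2), but the
parabolic space $\R^4\setminus\{0\}$ maps into it by a two-sheeted local
isometry. In fact the condition on annuli is equivalent to the
quantitative monodromy principle.

\begin{proposition}\label{nec}
Let $Y$ be a proper length space in which {\rm(R1)}, {\rm(R2)} and the
case $r'=0$ of {\rm(R3)} hold at all scales. Then $Y$ is uniformly
regular if and only if the conclusion of Lemma \ref{mono} holds for all
its balls, with a fixed ratio $R/r$ and a fixed function $\eps(\tau)$.
\end{proposition}

\begin{proof}
One direction is Lemma \ref{mono}. For the other, write
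$\mathcal A(t,b)=\{t/b<d(\cdot,y)<bt\}$ and put $b=4\lambda$. Let
$\gamma$ be a loop in $\mathcal A(t,b)$. Let $X$ be the universal cover
of the component of $\mathcal A(t,b')$ containing $\gamma$, where $b'$
is large, and let $\alpha$ be a lift of $\gamma$.

By the hypothesis on balls, $\alpha$ has a tube $E$ of radius $t/(2Cb)$.
By (F1) there is $\rho$ with $\int\rho^m=O((\ln b')^{1-m})$ that has
integral at least $1$ on every path from $\mathcal A(t,2b)$ to the
complement of $\mathcal A(t,b'/2)$. We may take $\rho$ bounded below by
a positive constant on $\mathcal A(t,b')$.

The points with $h<1$ are then reached from $E$ by paths of bounded
length over a compact part of the annulus. So $\rho$ confines $E$. For a
large $b'$, independent of $y$ and $t$, we conclude that $\alpha$ is
closed. Thus $\gamma$ is contractible in $\mathcal A(t,b')$.

Now take a loop in $B(y,r)\setminus B(y,r')$, $r'>0$, and a geodesic of
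length $r$ from $y$. Cut the loop into arcs on each of which
$d(\cdot,y)$ varies by a factor of at most $2$. By (F3), join each
division point to the point of the geodesic at the same distance from
$y$. This writes the loop as a product of loops in annuli
$\mathcal A(t,b)$, $r'\le t\le r$, conjugated by arcs of the geodesic.
Hence (R3) holds with a larger constant.
\end{proof}

Two questions remain open here. We do not know whether $\delta(G)$ is
the exact threshold for every Carnot group. Nor do we know the threshold
for an equiregular manifold that is not locally bi-Lipschitz equivalent
to a group; for such manifolds only the conformal exponent has been
treated above.

\end{document}
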